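# Closed Teichmüller geodesics in the thin part: the sharp order of the excess over h − 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Q be a component of a stratum of abelian or quadratic differentials, of complex dimension h, on a surface with 3g − 3 + n ≥ 2. We show that the closed Teichmüller geodesics in Q along which the hyperbolic systole stays below δ have exponential growth rate strictly greater than h − 1. Apart from two small strata, the excess over h − 1 lies between cδ and Cδ. We also prove lower bounds for every affine invariant submanifold that is not a Teichmüller curve.

## 1. Introduction

Let $Q$ be a component of a stratum of area one abelian or quadratic differentials of genus $g$ with $n$ simple poles. Let $h$ be the complex dimension of $\mathbb R_+Q$. The poles are punctures, and they are labelled as in [EMR]. All our lower bounds also hold with unlabelled poles.

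The Teichmüller flow is $g_t=\operatorname{diag}(e^t,e^{-t})$. For a set $U$, let $\mathsf n(U,R)$ be the number of closed orbits of length at most $R$ contained in $U$, and put
$$\underline h(U)=\liminf_{R\to\infty}\frac{\log \mathsf n(U,R)}R,\qquad \overline h(U)=\limsup_{R\to\infty}\frac{\log \mathsf n(U,R)}R .$$
Let $Q^{<\delta}$ be the set where the hyperbolic systole is less than $\delta$. Let $Q_{<\epsilon}$ be the set where some saddle connection is shorter than $\epsilon$.

### Previous results

Eskin–Mirzakhani [EMi] and Eskin–Mirzakhani–Rafi [EMR] proved that
$$\overline h(Q^{<\delta})\le h-1+o(1),\qquad \overline h(Q_{<\epsilon})\le h-1+o(1)$$
as $\delta,\epsilon\to0$, without a rate.

Hamenstädt [H, Theorem 1] proved that $\mathsf n(Q^{<\delta},R)\ge c_\delta\, e^{(h-1)R}/R$ for large $R$ when $3g-3+n\ge5$. She also announced the strict inequality $\underline h(Q^{<\delta})>h-1$ in that range as forthcoming work. I am not aware of an available proof, or of any estimate for the size of the excess.

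### New results

**Theorem A.** *Let $3g-3+n\ge2$.*

1. *For every $\delta>0$ we have $\underline h(Q^{<\delta})>h-1$.*
2. *If $Q$ is not $\mathcal Q(2,-1,-1)$ or $\mathcal Q(2,2)$, there are $c,C>0$ such that for all small $\delta$*
$$h-1+c\,\delta\ \le\ \underline h(Q^{<\delta})\ \le\ \overline h(Q^{<\delta})\ \le\ h-1+C\,\delta .$$
*The upper bound also holds for the two exceptional strata.*

Part 2 covers every stratum treated in [H]. It improves the count there by an exponential factor, whose exponent has the optimal order in $\delta$. The range in part 1 is optimal, because for $3g-3+n=1$ every closed orbit meets a fixed compact set.

We use the same notation for affine invariant submanifolds, that is, $SL_2(\mathbb R)$-orbit closures [EMM].

**Theorem B.** *Let $M$ be an affine invariant submanifold of complex dimension $h\ge3$. There are $a,c,C>0$ such that the following hold for small $\epsilon$ and $\delta$.*

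1. $\underline h(M_{<\epsilon})\ge h-1+c\,\epsilon$.
2. *If $M$ has rank at least two, then $\underline h(M^{<\delta})\ge h-1+c\,\delta$.*
3. *If $M$ is a component of a stratum, then $\overline h(M_{<\epsilon})\le h-1+C\epsilon^{a}$.*

Thus Teichmüller curves ($h=2$) are the only orbit closures in which one compact set meets all closed orbits. We do not claim that our exponent $a$ is optimal.

### Method and credit

As in [H], thin orbits are built by passing from one short curve to the next. We use no train tracks, boundary strata or classification of components. Instead, the possible passages form a cross-section to two horocycle flows with finite invariant measures. Kac's formula and Jensen's inequality then count the chains of passages.

The gain comes from the divergence of $\sum 1/k$, as in Beardon's theorem that a cusp forces critical exponent greater than $1/2$ [B]. Related chains of cusp excursions occur in [C, AM], and the use of Jensen's inequality resembles [AHL].

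The upper bound combines the complexes of [KMS, EMa] with a covering by best approximations in the spirit of [M92, C]. The comparison of volumes with orbit counts follows Margulis's method.

## 2. Setting and quoted results

Write $G=SL_2(\mathbb R)$ and $u_s=\begin{pmatrix}1&s\\0&1\end{pmatrix}$. Translation surfaces have a finite singular set $\Sigma$, which may include marked points. Cylinders are open, maximal and disjoint from $\Sigma$.

We regard an affine invariant submanifold as an immersed orbifold $M=\Gamma\backslash\tilde M$. Here $\tilde M$ is a manifold of marked area one surfaces, and $\Gamma$ is a group of mapping classes acting properly discontinuously. Periods give a local diffeomorphism
$$\mathbb R_+\tilde M\to V\oplus iV,\qquad V\subset H^1(S,\Sigma;\mathbb R),\quad \dim V=h.$$
The group $\Gamma$ acts on $V$ with determinant $\pm1$. Lebesgue measure on $V\oplus iV$ induces the $G$-invariant probability measure $\mu$ on $M$. The *rank* of $M$ is half the dimension of the image of $V$ in absolute cohomology.

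A stratum of non-square quadratic differentials is treated as the locus of its orientation double covers, with the preimages of the poles marked and the area rescaled. Cylinders of the cover then map injectively to cylinders with essential core curves.

We use the following results.

**(F1)** The number of saddle connections of length at most $r$ is $\mu$-integrable, with integral $\mathrm{const}\cdot r^2$ [V, EMa].

**(F2)** Compact $g_t$-invariant subsets of strata are uniformly hyperbolic [Fo, AG, EMR]. This passes to $M$, since the stable and unstable directions are imaginary and real. So the shadowing lemma [FH, Ch. 5] applies when $M$ is a manifold. Given such a set and $\beta>0$, it has a neighbourhood in which every periodic pseudo-orbit with sufficiently small jumps is $\beta$-shadowed by a closed orbit, with a $(1+\beta)$-Lipschitz time change.

**(F3)** Every translation surface has a cylinder [M86]. Let $C_1,\dots,C_p$ be all the horizontal cylinders of a surface in $M$, with heights $H_j$ and dual classes $I_j\in H^1(S,\Sigma;\mathbb R)$. Then $\sum H_jI_j\in V$ [W, Theorem 1.1]. If $M$ has rank at least two, some surface in $M$ has two parallel cylinders whose core curves are linearly independent as functionals on $V$ [W, Theorem 1.10].

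**(F4)** For a component $Q$ of a stratum and $\eta>0$, there is a compact $K\subset Q$ with $\overline h(Q\setminus K)\le h-1+\eta$ [EMR, Theorem 1.1].

**(F5)** The formula $\|\xi\|_x=\sup_\gamma|\xi(\gamma)|/|\mathrm{hol}_x\gamma|$, with $\gamma$ ranging over saddle connections, defines a continuous Finsler metric [AGY]. We call it the AGY metric. By the formula, for $t\geq0$ the map $g_t$ does not expand imaginary vectors and $g_{-t}$ does not expand real vectors.

Let $n_0$ be the number of edges in a triangulation by saddle connections. A surface contains at most $n_0$ disjoint regions bounded by saddle connections. If two distinct cylinders meet, a core curve of each crosses the other, so
$$|\mathrm{hol}\,C\wedge \mathrm{hol}\,C'|\ge\max(\operatorname{area}C,\operatorname{area}C').\tag{1}$$
In particular, cylinders of modulus greater than 1 are pairwise disjoint, and there are at most $n_0$ of them.

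For $U\subset M$, put
$$S_T(U)=\{x: g_tx\in U\text{ for all }0\le t\le T\}.$$

Lower bounds for $\underline h$ descend from finite covers. So in proving them we replace $\Gamma$ by a torsion-free subgroup of finite index, and $M$ becomes a manifold.

## 3. From escape rates to closed orbits

**Proposition 1.** *Let $K\subset U\subset M$ with $K$ compact and $U$ open. Let $\kappa<h$. If $\limsup_{T\to\infty}\frac1T\log\mu(S_T(K))\ge-\kappa$, then $\underline h(U)\ge h-\kappa$.*

*Proof.* Let $\Lambda=\bigcap_t g_tK$ and fix a small $\beta>0$. Take a relatively compact neighbourhood $W$ of $\Lambda$ as in (F2), whose $\beta$-neighbourhood lies in $U$. By compactness there is $T_0$ with $g_{T_0}S_{T+2T_0}(K)\subset S_T(W)$ for all $T$. So the hypothesis on the escape rate holds for $W$.

Partition $W$ into finitely many Borel sets $P$ of diameter less than the jump size allowed in (F2). Choose lifts $\tilde P\subset\tilde M$ of the same diameter, each inside a period chart.

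Fix a large $T$. Form a finite directed graph whose vertices are the sets $P$. It has one edge from $P$ to $P'$ for each $\phi\in\Gamma$ such that some orbit segment of length $T$ lying over $W$ runs from $\tilde P$ to $\phi\tilde P'$. Below, $C$ is independent of $T$ and $k$.

A point of $S_{kT}(W)$ determines a path with $k$ edges. The points with a given path lift to points $x\in\tilde P_0$ with $g_{kT}x\in\phi_1\cdots\phi_k\tilde P_k$. For such points, $\operatorname{Im}x$ lies in a fixed bounded set $D\subset V$, and $\operatorname{Re}x\in e^{-kT}\phi_1\cdots\phi_kD$. They therefore have measure at most $Ce^{-hkT}$.

Hence the adjacency matrix has spectral radius at least $e^{(h-\kappa)T}$. By Perron–Frobenius, there are at least $\frac12e^{(h-\kappa)kT}$ closed paths with $k$ edges, for all large multiples $k$ of some fixed integer.

Each closed path gives a periodic pseudo-orbit, and so a closed orbit in $U$ of length at most $(1+\beta)kT$. A lift of that orbit passes near $\phi_1\cdots\phi_j\tilde P_j$ at times $t_j$, where $t_0=0$ and $0<t_{j+1}-t_j\le2T$.

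We bound the number of closed paths giving one closed orbit. There are at most $CkT$ choices for the lifted starting point up to time 1, and at most $(CT)^k$ choices for the integer parts of the $t_j$. Given these, proper discontinuity leaves at most $C$ choices for each pair $(\phi_1\cdots\phi_j,P_j)$. Consequently
$$\underline h(U)\ge\frac{(h-\kappa)T-\log (CT)}{(1+\beta)T}.$$
Let $T\to\infty$ and then $\beta\to0$. ∎

## 4. Orbits that stay thin

Assume $h\ge3$. Then almost no $x\in M$ is fixed by a nontrivial unipotent element of $G$. Indeed, for such an $x$ some $\phi\in\Gamma$ preserves the plane spanned by $\operatorname{Re}x$ and $\operatorname{Im}x$, and is not scalar on it. Since $\dim V\geq3$, a non-scalar linear map of $V$ preserves only a null set of planes. We discard these $x$.

A *mark* is an oriented saddle connection or an oriented cylinder. Fix $\epsilon>0$ and put $v(\alpha)=\mathrm{hol}(\alpha)/\epsilon$. A *switching system* consists of:

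- two $G$-invariant Borel sets $\mathcal A_1,\mathcal A_2$ of pairs $(x,\text{mark on }x)$;
- a $G$-invariant Borel set $\mathcal E$ of triples $(x,\alpha,\beta)$, called *switches*, with $(x,\alpha)\in\mathcal A_1$, $(x,\beta)\in\mathcal A_2$ and $d:=v(\alpha)\wedge v(\beta)\in[\frac12,1]$.

Each of these sets carries the $G$-invariant measure obtained by integrating counting measure on the fibres against $\mu$.

The image of the measure on $\mathcal A_i$ under $v$ is $G$-invariant. So it equals $c_i\cdot\mathrm{Leb}$, and (F1) gives
$$c_i\le C\epsilon^2.\tag{2}$$
Let $Y_i\subset\mathcal A_i$ be the fibre of $v$ over the basis vector $e_i$. The stabiliser of $e_i$ acts on $Y_i$ as a horocycle flow, namely $u_t$ for $i=1$ and its transpose for $i=2$. This flow preserves the fibre measure $\nu_i$, which has total mass $c_i$.

Normalise Haar measure on $G$ as Lebesgue measure on the first column times $dt$ on its stabiliser. The frame $d^{-1/2}(v(\alpha),v(\beta))\in G$ identifies $\mathcal E$ with $G\times Z$, where $Z=G\backslash\mathcal E$. The measure becomes $\mathrm{Haar}\times m$ for a measure $m$ on $Z$. Since $G$ is unimodular, $m$ does not depend on the choice of representatives for $Z$. The ball $\{\|g\|\le r\}$ has Haar measure $O(r^2)$, so for each fixed $C_0$
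$$m(Z)\ge c\,\epsilon^2\int_M\#\{(\alpha,\beta):(x,\alpha,\beta)\in\mathcal E,\ |\mathrm{hol}\,\alpha|,|\mathrm{hol}\,\beta|\le C_0\}\,d\mu(x).\tag{3}$$

Define $\pi_1:Z\to Y_1$ by normalising $(v(\alpha),v(\beta))=(e_1,de_2)$ and forgetting $\beta$. Define $\pi_2:Z\to Y_2$ by normalising to $(de_1,e_2)$ and forgetting $\alpha$. Flowing for time $t$ parametrises the switches lying over $Y_i$ by $\mathbb R\times Z$. By our normalisation, *the lift of $\nu_i$ by counting measure is $dt\,dm$.*

If two switches share a mark, their *twist distance* is the absolute horocycle time between their normalisations. For $(\alpha,\beta)$ and $(\alpha,\beta')$ it equals $|v(\beta)\wedge v(\beta')|/(dd')$, and similarly when $\beta$ is shared. The system is *$N$-sparse* if each switch shares a mark with at most $N$ others at twist distance less than 100.

**Proposition 2.** *Consider an $N$-sparse switching system with $m(Z)>0$. There is a compact set $K$, contained in the closure of the set of surfaces having a mark from $\mathcal A_1\cup\mathcal A_2$ of length at most $4\epsilon$, such that*
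$$\limsup_{T\to\infty}\frac1T\log\mu(S_T(K))\ge-1+\frac{m(Z)}{64(N+1)\sqrt{c_1c_2}} .$$

*Proof.* **Step 1: cross-sections.** Join two points of $Z$ if they are represented by switches that share a mark and have twist distance less than 100. This Borel graph has degree at most $N$. It has no loops, because we discarded surfaces fixed by unipotents. So it has a Borel colouring with $N+1$ colours [KST].

Each colour class embeds under $\pi_i$ as a cross-section to the flow on $Y_i$, with return times at least 100. In particular it has finite measure. Take a class of largest measure. Inside it, take a subset of at least half its measure whose normalised surfaces lie in a compact subset of $M$.

Rename this subset $Z$ and put $m_0=m(Z)$. We have lost a factor of at most $2(N+1)$. Put
$$B=16\sqrt{c_1c_2}/m_0,\qquad \eta=1/(2B).$$
It suffices to obtain the bound $-1+\eta$.

The return maps $\sigma_i:Z\to Z$ are invertible and aperiodic, and they preserve $m$. By Kac's formula their return times satisfy $\int\tau_i\,dm\le c_i$. In particular $B\geq1600$.

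Since $\sum_{k\ge1}k^{-1-\eta}>1/\eta=2B>B^{1+\eta}$, we can fix $n$ with
$$\sum_{k=1}^n k^{-1-\eta}>B^{1+\eta}.\tag{4}$$

**Step 2: bounding the horocycle times.** By Rokhlin's lemma, $\sigma_i$ has a tower of height $4n$ covering all but $m_0/16$ of $Z$. Call its orbit segments of $4n$ points *$i$-blocks*. Discard the blocks spanning horocycle time greater than $L$, where $L$ is so large that the remaining $i$-blocks cover measure at least $7m_0/8$.

For $S\subset Z$, let $[S]_i$ be the union of the $i$-blocks meeting $S$, and put
$$\Phi(S)=m(S)-\tfrac14m([S]_1)-\tfrac14m([S]_2).$$
Start with the set $S$ of points lying in blocks of both kinds. Then $\Phi(S)\ge m_0/4$.

Alternately for $i=1,2$, delete from $S$ all $i$-blocks containing at most $n$ points of $S$. This never decreases $\Phi$. So the decreasing limit $Z'$ satisfies $m(Z')\ge m_0/4$, and every block meets $Z'$ in no points or in more than $n$ points.

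Let $\rho_i:Z'\to Z'$ send each point to the next point of $Z'$ in its $i$-block, cyclically. It preserves $m$, being a bijection that is piecewise a power of $\sigma_i$. Let $t_i(z,k)$ be the signed horocycle time from $z$ to $\rho_i^kz$. The numbers
$$0,\ t_i(z,1),\ \dots,\ t_i(z,n)$$
are 100-separated and at most $L$ in absolute value. The sum of $|t_i(z,1)|$ over a block is at most twice the time spanned by the block. Hence
$$\int_{Z'}|t_i(z,k)|\,dm\le k\int_{Z'}|t_i(z,1)|\,dm\le2kc_i.\tag{5}$$

**Step 3: continued fractions.** Represent $z\in Z'$ by a switch on a surface $x=x(z)$ with vectors $w_0=d_0e_1$ and $w_1=e_2$. Given a word $(k_1,\dots,k_r)\in\{1,\dots,n\}^r$, put $z_0=z$ and
$$z_j=\rho_{i(j)}^{k_j}z_{j-1},\qquad t_j=t_{i(j)}(z_{j-1},k_j),$$
where $i(j)=2$ for odd $j$ and $i(j)=1$ for even $j$.

Each $z_j$ is represented by a switch on the same surface $x$, sharing a mark with the previous one. Call its vectors $w_j,w_{j+1}$, and put $d_j=|w_j\wedge w_{j+1}|\in[\frac12,1]$. Then
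$$w_{j+1}/d_j=w_{j-1}/d_{j-1}-t_jw_j .$$
Write $w_j=(p_j,q_j)$, so $q_0=0$ and $q_1=1$. Since $|t_j|\geq100$, induction gives
$$|t_j|/3\le|q_{j+1}/q_j|\le2|t_j|.\tag{6}$$

Put $s_j=-p_j/q_j$ and $J_j=[s_j-q_j^{-2},s_j+q_j^{-2}]$, so that $J_1=[-1,1]$. Since $|s_{j+1}-s_j|=d_j/|q_jq_{j+1}|$, we have
$$J_{j+1}\subset\{s:|s-s_j|\le2/|q_jq_{j+1}|\}\subset J_j.\tag{7}$$

*Distinct words of length $r$ give disjoint intervals $J_{r+1}$.* Suppose two words first differ at position $j$. Let $t,t'$ be the two values of $t_j$, with $|t|\le|t'|$, and let $q,q'$ be the two values of $q_{j+1}$. The centres of the two intervals $J_{j+1}$ are at least $|t-t'|/(4|qq'|)$ apart. By (6) and $|t|,|t-t'|\ge100$,
$$|q/q'|+|q'/q|\le12+0.06\,|t-t'|<|t-t'|/4 .$$
So the distance between the centres exceeds $q^{-2}+q'^{-2}$, as required.

Now let $s\in J_{r+1}$. We have
$$g_tu_sw_j=(e^tq_j(s-s_j),\,e^{-t}q_j).$$
By (7), this vector has length at most 3 when $1\le j\le r$ and $|q_j|\le e^t\le|q_{j+1}|$. So $g_tu_sx$ has a mark of length at most $3\epsilon$ for all $0\le t\le\log|q_{r+1}|$.

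At time $t=\log|q_j|$, the images of both $w_{j-1}$ and $w_j$ have length at most 3. The surface is then a bounded $G$-translate of $x(z_{j-1})$. Consecutive such times differ by at most $\log 2L$. Thus all these orbit segments lie in one compact set, independent of $z$, $r$ and the word.

Let $\mathcal B$ be a compact neighbourhood of the identity in the lower triangular group, with $\|g_tbg_{-t}\|\le4/3$ for $b\in\mathcal B$ and $t\ge0$. Let $K$ be the closure of the set of all points $g_tbu_sx(z)$, with $b\in\mathcal B$ and $z,s,t$ as above. Then $K$ is compact and lies in the set required by the proposition.

**Step 4: counting.** Let $\theta(y)=\sup\{T:y\in S_T(K)\}$, with $\theta=0$ off $K$. By Step 3, for $b\in\mathcal B$ and $z\in Z'$,
$$\int_{-1}^1e^{(1-\eta)\theta(bu_sx(z))}\,ds\ \ge\sum_{\text{words}}|q_{r+1}|^{-1-\eta}\ \ge\sum_{\text{words}}\prod_{j=1}^r(2|t_j|)^{-1-\eta}.$$

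For a fixed word, each map $z\mapsto z_j$ preserves $m|_{Z'}$. Let $\mathbb E$ denote the average over $Z'$. Jensen's inequality, used twice, and (5) give
$$\mathbb E\prod_j(2|t_j|)^{-1-\eta}\ge\prod_j e^{-(1+\eta)\mathbb E\log(2|t_j|)}\ge\prod_j\Big(\frac{16k_jc_{i(j)}}{m_0}\Big)^{-1-\eta}.$$
For even $r$, the sum of the right side over all words is $\big(B^{-1-\eta}\sum_{k\le n}k^{-1-\eta}\big)^r$. By (4) this tends to infinity with $r$.

The triples $(b,s,z)$ parametrise a subset of $\mathcal E$ on which the measure is comparable to $db\,ds\,dm$. The surfaces in this subset lie in a compact set and the marks have bounded length. So its projection to $M$ has fibres of bounded size. It follows that
$$\int_Me^{(1-\eta)\theta}\,d\mu=\infty.$$
Therefore $\limsup\frac1T\log\mu(S_T(K))\ge-1+\eta$. ∎

## 5. Proofs of the lower bounds

### Theorem B(2)

By (F3), some $x_0\in M$ has parallel cylinders $\alpha,\beta$ whose holonomies are independent complex linear coordinates. The function $D=\mathrm{hol}\,\alpha\wedge\mathrm{hol}\,\beta$ vanishes at $x_0$ and has nonzero differential there. Its radial derivative at $x_0$ is zero, so its restriction to $M$ also has nonzero differential.

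Fix a small neighbourhood of $x_0$ in which both cylinders persist, with bounded circumference and area at least some $a_0>0$. The part of this neighbourhood where $\epsilon^2/2\le D\le\epsilon^2$ has measure at least $c\epsilon^2$.

Let $\mathcal A_1=\mathcal A_2$ consist of the oriented cylinders of area at least $a_0$. Let $\mathcal E$ consist of all pairs of them with $d\in[\frac12,1]$. By (3), $m(Z)\ge c\epsilon^4$.

Normalise a switch as in the definition of $\pi_i$. A switch that shares its $i$-th mark, at twist distance less than 100, has its other cylinder of circumference at most $101\epsilon$. For small $\epsilon$ that cylinder has modulus greater than 1. So the system is $4n_0$-sparse.

By (2), Proposition 2 gives an excess of at least $c\epsilon^2$. A cylinder of area at least $a_0$ and circumference at most $4\epsilon$ has a core curve of hyperbolic length at most $\pi/\text{modulus}\le16\pi\epsilon^2/a_0$. Choose $\epsilon$ so that this equals $\delta/2$. Then $K\subset M^{<\delta}$, and Proposition 1 finishes the proof.

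For quadratic strata the same length bound holds downstairs, because cylinders project injectively. ∎

### Theorem B(1)

**Lemma 3.** *If $h\ge3$, there are $c,C>0$ such that for small $a>0$*
$$\int_M\#\{\text{cylinders with circumference in }[C^{-1},C]\text{ and area in }[a/2,a]\}\,d\mu\ge ca.$$

*Proof.* On almost every surface, any two parallel saddle connections define proportional functionals on $V$. Take such a surface $x_0$, away from the self-intersections of $M$, and rotate it so that it has a horizontal cylinder. Use the notation of (F3).

We claim there is $\xi=\sum a_jI_j\in V$, with some $a_j<0$, having the following property. If the heights are changed to $H_j+\lambda a_j$, then the total area is still positive at the first $\lambda>0$ where a height vanishes.

If the closures of the $C_j$ do not cover $x_0$, take $a_j=-H_j$, using (F3). If they do cover $x_0$, consider the classes in $V$ that vanish on all horizontal saddle connections. They form a space of dimension $h-1\ge2$, and each has the form $\sum a_jI_j$. Take one with $(a_j)$ not proportional to $(H_j)$, changing its sign if necessary. This proves the claim.

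On a small neighbourhood $O$ of $x_0$ in $\mathbb R_+M$, the $C_j$ persist and stay parallel. Put $\ell(x)=\mathrm{hol}_x(C_1)\in\mathbb C$ and
$$\psi_\lambda(x)=x+i\lambda\,\ell(x)\,\xi .$$
This changes the height of $C_j$ by $\lambda a_j|\ell(x)|$ and leaves the rest of the surface unchanged. It is defined, and stays in $\mathbb R_+M$, until a height vanishes. After shrinking $O$, this happens before a uniform time $\lambda_0$, and the total area stays between two positive constants.

Regard $\psi_\lambda$ as a map of surfaces with $p$ labelled oriented parallel cylinders. It is injective, since the change of heights can be undone. It preserves volume, since $\xi(C_1)=0$ makes it unipotent in period coordinates.

The function $\lambda\mapsto\min_j\operatorname{area}(C_j)/\operatorname{area}(\psi_\lambda x)$ is uniformly Lipschitz. It starts above a positive constant and tends to 0. So it lies in $[a/2,a]$ for a set of $\lambda$ of measure at least $ca$.

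By Fubini, there is one $\lambda\le\lambda_0$ for which this happens on a subset of $O$ of volume at least $ca$. Apply $\psi_\lambda$ to this subset, forget the labels, and normalise the area. Forgetting the labels while keeping the smallest cylinder has bounded multiplicity, because all the labelled cylinders are parallel. The lemma follows. ∎

Let $\mathcal A_1$ consist of the oriented cylinders with area in $[\epsilon^2/2,\epsilon^2]$, and $\mathcal A_2$ of all oriented saddle connections. Let $\mathcal E$ consist of the positively oriented pairs $(\alpha,\beta)$ in which $\beta$ runs inside $\alpha$ from one boundary to the other. Then $d=\operatorname{area}(\alpha)/\epsilon^2$. By Lemma 3 and (3), $m(Z)\ge c\epsilon^4$.

This system is $N$-sparse with $N$ independent of $\epsilon$:

- For fixed $\alpha$, the saddle connections $\beta$ form boundedly many orbits under the Dehn twist in $\alpha$. Within one orbit the twist distances are at least $1/d\ge1$.
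- For fixed $\beta$, any two of the cylinders $\alpha$ intersect. So their twist distance is at least 1, by (1).

Every point of $Y_1$ has a crossing saddle connection with $v(\beta)=(p,d)$ and $|p|\le\frac12$. So every point of $Y_1$ is within time 1 of $\pi_1(Z)$, which gives $c_1\le2m(Z)$. With (2),
$$\frac{m(Z)}{\sqrt{c_1c_2}}\ge\sqrt{\frac{m(Z)}{2c_2}}\ge c\,\epsilon .$$
Propositions 2 and 1 give $\underline h(M_{<5\epsilon})\ge h-1+c\epsilon$. ∎

### The lower bounds in Theorem A

An abelian stratum has rank $g\ge2$. A non-square quadratic stratum with $k$ singularities of odd order has rank $g-1+k/2$. Since $\mathcal Q(1,-1)$ and $\mathcal Q(4)$ are empty, this rank is less than two only for $\mathcal Q(-1^4)$, $\mathcal Q(2,-1,-1)$ and $\mathcal Q(2,2)$. The first is excluded by $3g-3+n\ge2$. So Theorem B(2) covers everything except the last two.

For these two strata, the projection to the moduli space of Riemann surfaces is proper:

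- On a torus with punctures $p_1\ne p_2$, the double zero is one of the four solutions of $2z=p_1+p_2$. None of them is a puncture.
- On a genus two curve $y^2=f(x)$, the differentials in $\mathcal Q(2,2)$ are the multiples of $(x-a)(x-b)\,dx^2/y^2$ with $a\ne b$ branch points.

In both cases $Q$ is a circle bundle over a finite orbifold cover of moduli space. So $Q\setminus Q^{<\delta}$ is compact, and $Q_{<\epsilon}\subset Q^{<\delta}$ for small $\epsilon$. Now apply Theorem B(1). ∎

## 6. An upper bound for the measure of thin orbit segments

We return to the original group $\Gamma$. Put $b=10n_0+5$. Let $\Omega_A\subset M$ be the set of surfaces having a cylinder of modulus at least $4A^2$ or a saddle connection of length at most $A^{-b}$.

**Proposition 4.** *There is $C_1$, depending only on $n_0$, with the following property. Let $A$ be large and $\eta=C_1A^{-2}$. For every compact $K\subset M$ there is $C=C(K,A)$ such that, for all $x\in K$ and $T\ge0$,*
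$$\mathrm{Leb}\{s\in[0,1]:u_sx\in S_T(\Omega_A)\}\le Ce^{-(1-\eta)T}.$$

### 6.1 Complexes

A *complex* $\mathcal K$ is a nonempty set of saddle connections with disjoint interiors. Its support $|\mathcal K|$ is the union of these edges and of all triangles bounded by three of them with no point of $\Sigma$ inside. Let $\partial\mathcal K$ be the set of edges in the topological boundary of $|\mathcal K|$. The next lemma is a version of the extension lemma of [KMS, EMa].

**Lemma 5.** *Suppose the edges of $\partial\mathcal K$ have length at most $\ell$, and some saddle connection $\gamma\not\subset|\mathcal K|$ has length at most $\ell$. Then some saddle connection $\sigma$ of length at most $4\ell$ has interior disjoint from $|\mathcal K|$. The complex $\mathcal K\cup\{\sigma\}$ has boundary contained in $\partial\mathcal K\cup\{\sigma\}$, and its support has area at most $\operatorname{area}|\mathcal K|+16\ell^2$.*

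*Proof.* Call a straight segment a *chord* if its interior avoids $|\mathcal K|\cup\Sigma$ and its ends lie in that set. We need a chord with both ends in $\Sigma$. The segment $\gamma$ contains a chord of length at most $\ell$. Since edges do not cross, a chord whose ends move along edges cannot run into another edge before it meets $\Sigma$.

Suppose neither end of our chord is in $\Sigma$. Slide it parallel to itself, with its ends on their edges, in a direction in which its length does not decrease. Stop when it first contains a point $p\in\Sigma$. It has swept out a trapezoid of diameter at most $3\ell$. The point $p$ misses one of the two lateral sides, and joining $p$ to the initial corner on that side gives a chord.

So we may assume we have a chord of length at most $3\ell$ from some $p\in\Sigma$ to an interior point of a boundary edge $e$. Move that end along $e$, in each of the two directions, until the segment first meets $\Sigma$ away from its initial point. This sweeps out a triangle $\Delta$ with apex $p$ and base in $e$. Along its two sides lie saddle connections $pp_1$ and $pp_2$ of length at most $4\ell$.

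Each of these is a chord or a boundary edge. If one is a chord, we are done. Otherwise the segment $p_1p_2\subset\Delta$ has length at most $2\ell$. It is not the base of $\Delta$, since then $\Delta$ would be bounded by three edges and would lie in $|\mathcal K|$. So it crosses the interior of $\Delta$ and is the required chord.

Adding $\sigma$ creates at most two triangles, and their sides lie in $\partial\mathcal K\cup\{\sigma\}$. This gives the last assertion. ∎

### 6.2 A family of length functions

Fix $x$. An *index* $i$ is one of the following objects on $x$, and it comes with a finite set $E_i$ of nonzero vectors.

- A cylinder $C$, with $E_i=\{2A\,\mathrm{hol}(C)/\sqrt{\operatorname{area}C}\}$.
- A complex $\mathcal K$ with $k$ edges and $\operatorname{area}|\mathcal K|\le k/(2n_0)$, with
$$E_i=\{A^{b-10(k-1)}\,\mathrm{hol}\,\gamma:\gamma\in\partial\mathcal K\}.$$

The area bound ensures $\partial\mathcal K\ne\emptyset$. We identify complexes with the same support and the same $k$.

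Using the sup norm on $\mathbb R^2$, put
$$f_i(t,s)=\max_{w\in E_i}\|g_tu_sw\|_\infty,\qquad F=\min_if_i .$$
On a bounded set of $(t,s)$, only finitely many $f_i$ fall below any given bound. If $g_tu_sx\in\Omega_A$, then $F(t,s)\le1$.

Call a cylinder *small* at $(t,s)$ if $f_i\le A$ there. Call a complex *small* at $(t,s)$ if $F\le A^5$ and $f_i\le A^9F$ there.

**Lemma 6.** *For large $A$, at most $N:=n_0+n_02^{n_0}$ indices are small at any point.*

*Proof.* Small cylinders have modulus at least 2 on $g_tu_sx$, so there are at most $n_0$ of them.

Let $\mathcal K,\mathcal K'$ be small complexes with the same number $k$ of edges. Their values of $f$ are at most $A^{14}$, so their boundary edges have length at most $\sqrt2/A$ on $g_tu_sx$.

Suppose an edge of $\partial\mathcal K'$ is not contained in $|\mathcal K|$. Lemma 5 gives a complex with $k+1$ edges. It satisfies the area bound because $32A^{-2}\le1/(2n_0)$. Its value of $f$ is at most $4\sqrt2A^{-10}A^9F<F$, which is impossible.

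So $\partial\mathcal K'$ lies in $|\mathcal K|$, and symmetrically. Hence a complementary component of $|\mathcal K|$ and one of $|\mathcal K'|$ are equal or disjoint. For each $k\le n_0$, at most $n_0$ such components occur in total, and each support is determined by a subset of them. ∎

Put $q_i=\max_{(p,q)\in E_i}|q|$ and $X_i(s)=\max_{(p,q)\in E_i}|p+sq|$. Then
$$f_i(t,s)=\max(e^tX_i(s),\,e^{-t}q_i).$$
The function $X_i$ is $q_i$-Lipschitz. If $q_i>0$, a vector realising $q_i$ gives a number $s_i$ with
$$|s-s_i|\le X_i(s)/q_i\quad\text{for all }s.\tag{8}$$

We also need a distortion bound. Suppose $|t-t'|\le1$ and $|s-s'|\le De^{-2t}$ with $D\ge1$. From $g_{t'}u_{s'}=g_{t'-t}\,u_{e^{2t}(s'-s)}\,g_tu_s$ we get
$$(6D)^{-1}\le f_i(t',s')/f_i(t,s)\le6D\quad\text{for all }i,\tag{9}$$
and the same holds for $F$.

### 6.3 Proof of Proposition 4

Call $s\in[0,1]$ a *survivor* if $F(t,s)\le1$ for all $t\in[0,T]$. It suffices to bound the measure of the survivors.

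We will choose a power of two $J\geq2$ and the constant $C_1$, both depending only on $N$. We then take $A\ge36J^N$, large enough for Lemma 6 and for $\eta<1$.

A *station* is a pair $(j,\tau)$, where $j$ is an index with $q_j>0$ and $\tau\in\mathbb R$. Its *weight* is
$$W(j,\tau)=q_j^{-1}e^{-\eta\tau}.$$
A survivor $s$ *visits* $(j,\tau)$ if there is $t\in[0,T]$ with $|t-\tau|\le\frac12$ and $F(t,s)=f_j(t,s)=e^{-t}q_j$.

**Claim.** *Each station $(j,\tau)$ has a set of child stations $(j',\tau')$, with $q_{j'}\ge Jq_j$ and total weight at most $\frac12W(j,\tau)$, with the following property. The survivors that visit $(j,\tau)$ but none of its children have measure at most $6Ne^{-(1-\eta)T}W(j,\tau)$.*

*Proof of the claim.* Let $s$ visit $(j,\tau)$ at time $t$. By (8), $|s-s_j|\le e^{-2t}$. So (9) applies with $D=1$ between $(t,s)$ and the point $P=(\tau,s_j)$, which depends only on the station.

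Follow the minimum $F(\cdot,s)$ from time $t$ to time $T$, changing index only when necessary. This gives a finite sequence $j=i_0,i_1,\dots$. At each change, an increasing branch $e^{t'}X_{i_l}(s)$ meets a decreasing branch $e^{-t'}q_{i_{l+1}}$. So along the sequence $q$ is nondecreasing and $X(s)$ is strictly decreasing. In particular,
$$f_{i_l}(t,s)=(q_{i_l}/q_j)\,F(t,s).$$
Together with (9), this gives:

> (∗) A term with $q_{i_l}\le J^Nq_j$ is small at $P$. So is a term that is a complex with $q_{i_l}\le A^8q_j$.

Call a step a *jump* if it multiplies $q$ by at least $J$. Let $i$ be the last term before the first jump, or the final term if there is no jump. By (∗) and Lemma 6, the sequence cannot begin with $N$ steps that are not jumps. So $q_i\le J^{N-1}q_j$, and $i$ is one of the at most $N$ indices small at $P$.

If there is no jump, then $f_i(T,s)\le1$, so $|s-s_i|\le e^{-T}/q_j$. These survivors have measure at most $2Ne^{-T}/q_j$. Since $\tau\le T+\frac12$, this is within the bound in the claim.

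Otherwise, let the first jump go from $i$ to $j'$ at time $t'$. Then
$$e^{t'}X_i(s)=e^{-t'}q_{j'}=F(t',s)\le1.\tag{10}$$
By (8), $|s-s_{j'}|\le X_i(s)/q_{j'}$. Hence $X_i(s_{j'})/X_i(s)\in[\frac12,\frac32]$. Define $\tau'$ by
$$e^{2\tau'}=q_{j'}/X_i(s_{j'}).$$
Then $|\tau'-t'|\le\frac12$, so $s$ visits $(j',\tau')$. This station *depends only on the pair $(i,j')$*. The children of $(j,\tau)$ are all the stations obtained in this way.

It remains to sum their weights. Fix $i$, and define the integer $r$ by $2^r\le q_{j'}/q_i<2^{r+1}$, so that $2^r\ge J$. Since $X_i(s)\le X_j(s)\le e^{-2t}q_j$, (10) gives $e^{2t'}\ge2^re^{2t}$. Thus
$$\tau'-\tau\ge\frac r3-1,\qquad \frac{W(j',\tau')}{W(j,\tau)}\le2^{-r}e^{-\eta(\tau'-\tau)}.\tag{11}$$
We sum this ratio over three kinds of $j'$. In these sums $C$ is an absolute constant.

*(a) Cylinders.* Fix $r$ and put $q=2^rq_i$. By (8) and (10),
$$|s_{j'}-s_i|\le2X_i(s)/q_i\le2^{r+1}q^{-2}.$$
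For a cylinder, $X_{j'}(s^*)=q_{j'}|s^*-s_{j'}|$. So $j'$ is small at $(\log(2q/A),s^*)$ whenever $|s^*-s_{j'}|\le A^2/(4q^2)$. By Lemma 6 there are at most $N(1+8\cdot2^rA^{-2})$ such $j'$. By (11), their total contribution is at most
$$\sum_{2^r\ge J}N(2^{-r}+8A^{-2})\,e^{1-\eta r/3}\le CN\Big(\frac1J+\frac1{A^2\eta}\Big).$$

*(b) Complexes with $2^r\le A^4$.* These are small at $P$, by (∗). So there are at most $N$ of them in all, and they contribute at most $CN/J$.

*(c) Complexes with $2^r>A^4$.* Fix $r$ and the integer $k$ with $\tau'-\tau\in[k,k+1)$. By (11), $k\ge0$ and $r\le3k+6$. Put $t^*=\tau+k+\frac12$, so that $|t'-t^*|\le1$. By (8) and (10),
$$|s-s_i|\le C2^re^{-2t^*}.$$
By (9) with $D=A^4$, the index $j'$ is small at $(t^*,s^*)$ whenever $|s^*-s|\le A^4e^{-2t^*-2}$. By Lemma 6 there are at most $CN2^rA^{-4}$ such $j'$. Their total contribution is at most
$$CNA^{-4}\sum_{k\ge0}(3k+6)e^{-\eta k}\le\frac{CN}{(A^2\eta)^2}.$$

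Summing over the at most $N$ choices of $i$, the total ratio is at most
$$CN^2(J^{-1}+C_1^{-1}+C_1^{-2}).$$
Choose $J$ and $C_1$ so that this is at most $\frac12$. This proves the claim.

Now let $x\in K$. There is $c_0=c_0(K,A)\in(0,1)$ with $F(0,s)\ge c_0$ for all $s\in[0,1]$. We may assume $T\ge T_0:=1+\log(1/c_0)$.

The function $\log F(\cdot,s)$ is piecewise linear with slopes $\pm1$. For a survivor, it must have slope $-1$ somewhere in $[0,T_0]$. So every survivor visits a station $(j,\tau)$ with
$$\tau\in\mathbb Z\cap[0,T_0+1],\qquad q_j\ge c_0,\qquad f_j(0,0)\le2e^{T_0}.$$
The number and the weights of these initial stations are bounded in terms of $K$ and $A$.

Apply the claim repeatedly. For each survivor the process stops, because visited stations have $q_j\le e^T$. The total weight of all generations is at most twice the initial weight. Summing the measure bounds in the claim proves the proposition. ∎

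## 7. Proofs of the upper bounds

**Proposition 7.** *If $M$ is a component of a stratum, then $\overline h(\Omega_{2A})\le h-1+C_1A^{-2}$ for all large $A$.*

*Proof.* Put $\eta=C_1A^{-2}$. By (F4), it suffices to count the closed orbits in $\Omega_{2A}$ that meet a fixed compact set. Choose a compact $\tilde K\subset\tilde M$ projecting onto that set.

We first check that thinness is stable in the AGY metric. Along a path of AGY length $r$, the length of the shortest saddle connection changes by a factor of at most $e^r$.

Next consider a cylinder with holonomy $v$ and height $H\ge|v|$. It persists under small deformations. Its area is then the minimum of $v\wedge w$ over finitely many crossing saddle connections $w$, which can be chosen with $|w|\le2H$. In a direction $\xi$, the logarithmic derivative of $|v|$ is at most $\|\xi\|$ in absolute value, and that of $v\wedge w$ is at most $4\|\xi\|$. So the logarithm of the modulus is 6-Lipschitz as long as the modulus is at least 1.

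Choose $\rho\le1/10$ such that the closed $2\rho$-neighbourhood $\tilde K'$ of $\tilde K$ in $\mathbb R_+\tilde M$ is compact and has areas in $[\frac12,2]$. By the estimates above, a surface with area in $[\frac12,2]$ and within $2\rho$ of $\Omega_{2A}$ lies in $\Omega_A$ after rescaling.

Choose a ball $B\subset V$ about 0 with the following property. For $y$ within $\rho$ of $\tilde K$ and $\xi\in B\cup iB$, the straight path from $y$ to $y+\xi$ exists and has length at most $\rho$.

Consider one of our closed orbits, of length $R\in[T,T+1]$. Choose a lift $x\in\tilde K$ and $\phi\in\Gamma$ with $g_Rx=\phi x$. For $\xi,\xi'\in B$, put
$$y=x+i\xi',\qquad z=g_{-R}\,\phi\,(\phi^{-1}g_Ry+\xi).$$
By (F5), $z$ is well defined and $g_tz$ is within $2\rho$ of $g_tx$ for $0\le t\le R$. So $z\in\tilde K'$, $g_Rz\in\phi\tilde K'$, and the rescaled surface lies over $S_T(\Omega_A)$.

The periods of $z$ are $x+i\xi'+e^{-R}\phi\xi$. Hence these points $z$ fill a set of volume at least $e^{-hR}\operatorname{vol}(B)^2$.

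These sets have bounded overlap. Indeed, for a given $z$, proper discontinuity allows only boundedly many $\phi$ with $g_Tz\in\phi\, g_{[-1,0]}\tilde K'$. Each such $\phi$ arising from a closed orbit is pseudo-Anosov. It has a unique axis, so it determines the closed orbit up to the sign of the differential.

Therefore the number of our closed orbits with length in $[T,T+1]$ is at most
$$Ce^{hT}\mu(K'\cap S_T(\Omega_A))$$
for a fixed compact $K'\subset M$. Since $\mu$ is $u_s$-invariant, Proposition 4 applied to $u_{[-1,0]}K'$ bounds this by $Ce^{(h-1+\eta)T}$. Summing over integers $T$ finishes the proof. ∎

Taking $(2A)^{-b}=\epsilon$ proves **Theorem B(3)** with $a=2/b$.

For Theorem A we need a standard comparison of flat and hyperbolic geometry (compare [Mi]). We include a proof.

**Lemma 8.** *Let $\epsilon\le\frac12$ and $L\ge2$. Suppose all saddle connections have length at least $\epsilon$ and all cylinders have modulus at most $L$. Then the hyperbolic systole is at least $c/(L+\log(1/\epsilon))$.*

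*Proof.* Let $d$ be the flat distance to $\Sigma$. Multiply the flat length element by
$$\varrho=\frac1{\epsilon+d}+\sum_C\frac{\mathbf 1_C}{|\mathrm{hol}\,C|},$$
where the sum is over the at most $n_0$ cylinders of modulus at least 2. The set $\{d\le r\}$ has flat area at most $\min(1,Cr^2)$. So the $\varrho$-area is at most $C(L+\log(1/\epsilon))$.

Let a closed curve through a point $p$ have $\varrho$-length at most $1/100$. Then its flat length is at most $(\epsilon+d(p))/50$.

If $d(p)\le\epsilon/4$, the curve lies in the embedded disc of radius $\epsilon/2$ about a point of $\Sigma$.

Otherwise its flat length is at most $d(p)/10$, and it lifts to the immersed flat disc of radius $d(p)$ about $p$. Suppose the lift is not closed. Then its displacement $w$ gives a closed geodesic through $p$. This geodesic lies in a cylinder of circumference at most $|w|$ and modulus at least 2, which contains the curve. The $\varrho$-length of the curve is then at least 1, a contradiction. So the lift is closed, and the curve is null-homotopic in the complement of $\Sigma$.

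Thus every essential curve has $\varrho$-length at least $1/100$, and hence extremal length at least $c/(L+\log(1/\epsilon))$. In the quadratic case $\varrho$ descends from the double cover, and we apply the same argument to a lift of the curve traversed twice. Maskit's inequality $\mathrm{Ext}\le\frac\ell2e^{\ell/2}$, where $\ell$ is the hyperbolic length [Mk], finishes the proof. ∎

Apply Lemma 8 with $L=16A^2$ and $\epsilon=(2A)^{-b}$. It shows that surfaces outside $\Omega_{2A}$ have hyperbolic systole at least $c'A^{-2}$. So $Q^{<\delta}\subset\Omega_{2A}$ when $A^2=c'/\delta$. Proposition 7 now gives
$$\overline h(Q^{<\delta})\le h-1+(C_1/c')\,\delta .$$
This completes the proof of **Theorem A**. ∎
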